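\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\partial_T}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lk}{Lk}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{Thm}[prop]{Theorem}

\begin{document}

\title{Diameter Rigidity for CAT(0) Spaces with Cocompact Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove diameter rigidity for proper geodesically complete CAT(0) spaces with a cocompact amenable group of isometries: such a space has a rank one geodesic, or is a product, a symmetric space or a Euclidean building. This extends Heber's rank rigidity theorem for homogeneous manifolds to singular spaces. No lattice and no recurrence is assumed, and the full isometry group may fix a point at infinity. We also show, without geodesic completeness, that the Tits boundary is a spherical complex with finitely many shapes.
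\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an unbounded proper CAT(0) space. A geodesic line in $X$ has \emph{rank one} if it bounds no flat half-plane. Such a line exists exactly when the Tits boundary $\bT X$ has diameter greater than $\pi$. There is none in a product of unbounded spaces, or in a symmetric space or Euclidean building of rank at least two. Call $X$ \emph{geodesically complete} if every segment lies in a line. \emph{Diameter rigidity}, conjectured by Ballmann and Buyalo \cite{BBu}, is the principle that there are no other geodesically complete examples with a large group of isometries. In this paper we prove it when some amenable group of isometries acts cocompactly.

For manifolds the subject begins with the theorems of Ballmann \cite{Bal} and Burns and Spatzier \cite{BS}. Eberlein and Heber \cite{EH} reduced the hypothesis on the group to the duality condition, a recurrence property of the geodesic flow. Homogeneous manifolds usually fail this condition. Their rank rigidity is a separate theorem of Heber \cite{Heb}, which rests on the structure of solvable Lie groups.

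For singular spaces, rigidity was established by Ballmann and Brin for polyhedra of dimension two and three \cite{BB95,BB00}, by Caprace and Sageev for cube complexes \cite{CS}, and by Stadler in the presence of suitable periodic flats \cite{St1,St2}. Recently Cavallucci, Lytchak and Stadler \cite{CLS1} proved it for every geodesically complete space with a cocompact \emph{discrete} group. Their sequel \cite{CLS2} addresses spaces that are not geodesically complete. An irreducible non-Euclidean space with such a group has no point at infinity fixed by the group, and this is used in their argument. Cocompact amenable groups were studied by Caprace and Monod \cite{CM15}. They showed that $\bT X$ is then a building, provided that $\Isom(X)$ fixes no point at infinity.

This leaves the singular counterparts of Heber's manifolds, where $\Isom(X)$ does fix a point at infinity. For an example, take two trivalent trees and orient the edges of each towards an end. In their product, replace every square by a rhombus whose angle at the initial and terminal corners is a fixed $\phi\in(\pi/2,\pi)$. The vertex links have girth $2\pi$ and diameter greater than $\pi$, so the result is an irreducible CAT(0) space. The product of the two end stabilizers is amenable and acts cocompactly.

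Our result makes no assumption on fixed points. Throughout, amenability refers to closed subgroups of the locally compact group $\Isom(X)$.

\begin{Thm}[Main Theorem]\label{main}
Let $X$ be an unbounded, proper, geodesically complete CAT(0) space with a cocompact amenable group of isometries. Suppose that every geodesic line bounds a flat half-plane. Then $X$ is a nontrivial product, or a symmetric space or Euclidean building of rank at least two.
\end{Thm}

For discrete cocompact groups, a rank one geodesic always gives a rank one axis \cite{CLS1}. For amenable groups this happens only in hyperbolic spaces.

\begin{corollary}[Trichotomy]\label{tri}
Let $X$ be an unbounded, proper, geodesically complete CAT(0) space with a cocompact amenable group of isometries. If $X$ is not a product, then exactly one of the following holds.
\begin{enumerate}
\item $X$ is Gromov hyperbolic.
\item $X$ is a symmetric space or Euclidean building of rank at least two.
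\item $\bT X$ has diameter in $(\pi,2\pi]$. There are rank one geodesics in $X$, but none is an axis of an isometry.
\end{enumerate}
\end{corollary}

Both statements come from a description of the boundary, which does not need geodesic completeness.

\begin{Thm}[Boundary Theorem]\label{boundary}
Let $X$ be an unbounded proper CAT(0) space with a cocompact amenable group of isometries. Then $\bT X$ is a piecewise spherical complex with finitely many isometry types of cells. It is a spherical join $S_0*Z_1*\dots*Z_m$, where $S_0$ is a round sphere or empty, and each $Z_i$ either is a spherical building or has diameter greater than $\pi$.
\end{Thm}

To prove the Boundary Theorem, we find a fixed point $p$ at infinity and a flat $F$ whose boundary contains a Tits neighborhood of $p$. The translates of $\partial F$ branch from one another along finitely many great hyperspheres, and they cover $\bT X$. We call the resulting structure a root complex.

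We then study root complexes of diameter $\pi$. If every link of positive dimension has diameter $\pi$, a theorem of Charney and Lytchak gives a building. If a vertex has a larger link, an open family of geodesics through it must close up at length $2\pi$. This forces every wall that misses the vertex to be its equator, and an induction produces a join. Vertices with large links were analyzed by Ballmann and Brin \cite{BB99} in dimension two. Their hemispherexes show that diameter $\pi$ alone does not force a spherical polyhedron to be a join or a building.

We do not prove diameter rigidity for arbitrary cocompact groups. Groups that are neither discrete nor amenable are not treated here, unless they contain a cocompact amenable subgroup.

\section{CAT(0) Spaces}

\subsection{Tools From Nonpositive Curvature}

Our reference is \cite{BH}. Let $X$ be a proper CAT(0) space, and write $N_R(C)$ for the closed $R$-neighborhood of a set $C$. The Tits boundary is a CAT(1) space with length metric $d_T$, and $\angle=\min(d_T,\pi)$. Distinct points of a zero-dimensional boundary or link have infinite distance.

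If $r,r'$ are rays to $\zeta,\zeta'$, then $d(r(t),r'(t))/t\to2\sin(\angle(\zeta,\zeta')/2)$. If $b_\xi$ is a Busemann function of $\xi$, then
\begin{equation}\label{slope}
b_\xi\circ r\ \text{ is convex, and its slope increases to }-\cos\angle(\xi,\zeta).
\end{equation}
A line at bounded distance from a closed convex set has constant distance from it, and projects to a parallel line. Points with $d_T>\pi$ are joined by a line, and a line has rank one if and only if its endpoints have $d_T>\pi$ \cite[II.9.21]{BH}.

Suppose a group $H$ acts cocompactly on a set $C$. Take segments whose lengths tend to infinity and whose midpoints stay at bounded distance from $C$. Suitable $H$-translates of them subconverge to a line. We call this \emph{recentering}. If $H$ fixes $\xi$, and $b_\xi$ decreases along the segments at rates tending to $1$, then the line ends at $\xi$.

We use the following results.

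\begin{Thm}\label{tools}
Let $X$ be a proper CAT(0) space.
\begin{enumerate}
\item \cite{AB} An amenable group acting continuously by isometries on $X$ fixes a point of $\partial X$ or preserves a flat, possibly of dimension zero.
\item \cite[Theorem C]{Kl} If $\Isom(X)$ is cocompact, then $\bT X$ has finite dimension.
\item \cite[II.9.24]{BH} If $X$ is geodesically complete and $\bT X$ is a nontrivial join, then $X$ is a nontrivial product.
\item \cite{Leeb} If $X$ is geodesically complete and $\bT X$ is a connected thick irreducible spherical building, then $X$ is a symmetric space or a Euclidean building.
\end{enumerate}
\end{Thm}

A spherical building that is not a nontrivial join carries a thick irreducible building structure \cite[\S3.7]{KL}.

\begin{Thm}[Charney--Lytchak \cite{CL}]\label{CLthm}
Let $Z$ be a connected CAT(1) piecewise spherical complex with finitely many shapes, of dimension $d\ge2$. Suppose that every $(d-1)$-cell lies in at least two $d$-cells, that links of positive dimension are connected, and that one-dimensional links have diameter $\pi$. Then $Z$ is isometric to a spherical building.
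\end{Thm}

\begin{lemma}[Lune Lemma {\cite[Lemma 2.5]{BB99}}]\label{lune}
In a CAT(1) space, two distinct geodesics of length $\pi$ with the same endpoints, meeting at an angle less than $\pi$, bound an isometrically embedded spherical lune.
\end{lemma}

\subsection{Parallel Sets}

Let $F\subset X$ be a flat, identified with a Euclidean vector space $V$. We identify $\partial F$ with the unit sphere $S$ of $V$. For a linear subspace $U\subset V$, let $P(U)$ be the union of the flats parallel to $U$. It is closed and convex, contains $F$, and splits as $U\times Y$. For a vector $v\ne0$ we write $P(v)=P(\R v)$.

\begin{lemma}[Trapping Lemma]\label{trap}
Let $\xi\in S\cap U$ and $C=P(U)$. Suppose that $P(\xi)\subset N_R(C)$, and that some group of isometries of $X$ fixes $\xi$ and acts cocompactly on $C$. Then there are $\epsilon,\kappa>0$ with the following properties.
\begin{enumerate}
\item A geodesic that starts in $N_{R+1}(C)$, and along which $b_\xi$ decreases at rate at least $\cos\epsilon$, stays in $N_{R+2}(C)$.
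\item The Tits ball $B(\xi,\epsilon)$ lies in $\partial C$.
\item If $r$ is a ray to $\xi$ and $u(t)=d(r(t),C)$, then $\lim u\le R$, and $u(t)\le R+2$ for $t\ge\kappa u(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A line that ends at $\xi$ and has bounded distance from $C$ projects to a line of $C=U\times Y$ ending at $\xi$. It is therefore parallel to $\R\xi$, and
\begin{equation}\label{lines}
\text{every such line lies in }N_R(C).
\end{equation}

Let $r$ be as in (1), and put $f(t)=d(r(t),C)$. Given $h>0$, let $y$ be the point at distance $h\cos\epsilon$ from $r(t)$ on the ray to $\xi$. Then $y$ is the projection of $r(t)$ to a horoball containing $r(t+h)$, so $d(y,r(t+h))\le h\sin\epsilon$. The distance to $C$ does not increase along rays to $\xi$. Hence $f(t+h)\le f(t)+h\sin\epsilon$.

If $r$ leaves $N_{R+2}(C)$, it therefore has a subsegment of length at least $1/\sin\epsilon$ on which $R+1\le f\le R+2$. If this happened for arbitrarily small $\epsilon$, recentering would contradict \eqref{lines}. This proves (1). Statement (2) follows from (1) and \eqref{slope}, applied to rays starting in $C$.

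In (3), the function $u$ is convex and nonincreasing. Recentering and \eqref{lines} show that $\lim u\le R$. They also give a bound $\kappa$, independent of $r$, on the time that $u$ spends in $[R+1,R+2]$. By convexity, $u$ has slope at most $-1/\kappa$ wherever $u>R+2$.
\end{proof}

The next identity is the source of both finiteness statements that we need.

\begin{lemma}\label{identity}
If $z\in P(v)$, then $d(z,P(U))=d(z,P(U+\R v))$ for every subspace $U\subset V$.
\end{lemma}

\begin{proof}
We have $P(U+\R v)\subset P(U)$. The line through $z$ parallel to $\R v$ projects to a parallel line in $P(U)=U\times Y$. The $U$-translates of this line form a flat parallel to $U+\R v$. So the projection of $z$ to $P(U)$ lies in $P(U+\R v)$.
\end{proof}

When $U$ is a periodic flat bounding no flat half-space, the following lemma is due to Stadler \cite[Theorem B]{St1}.

\begin{lemma}[Generic Directions]\label{generic}
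Suppose that a group of isometries of $X$ fixes $S\cap U$ pointwise and acts cocompactly on $P(U)$. Then, outside finitely many proper subspaces of $U$, every point of $S\cap U$ has a Tits neighborhood contained in $\partial P(U)$.
\end{lemma}

\begin{proof}
By the Trapping Lemma, it suffices to cover the vectors $v\in S\cap U$ with $P(v)\not\subset N_1(P(U))$ by finitely many proper subspaces. Put $k=\dim U$. If there is no such cover, we can choose a sequence $(v_i)$ of these vectors, any $k$ of which are independent.

By convexity there are $z_i\in P(v_i)$ with $d(z_i,P(U))=1$. The group preserves each $P(v_i)$, so we may take all $z_i$ in a compact set. After passing to a subsequence, their mutual distances are less than $1/k$. Let $U_j$ be the span of $v_1,\dots,v_j$. Lemma~\ref{identity} gives
\[
d(z_j,P(U_j))=d(z_j,P(U_{j-1}))\le \tfrac1k+d(z_{j-1},P(U_{j-1})).
\]
Since $z_1\in P(U_1)$ and $U_k=U$, we get $1\le(k-1)/k$, a contradiction.
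\end{proof}

\begin{lemma}[Finitely Many Walls]\label{finite}
Suppose that the stabilizer of $F$ acts cocompactly on $F$, and that $P(V)\subset N_a(F)$. Then there are only finitely many linear hyperplanes $H\subset V$ with $P(H)\not\subset N_1(P(V))$.
\end{lemma}

\begin{proof}
For such an $H$, call $z\in P(H)$ a \emph{witness} if $d(z,P(V))=1$. Witnesses lie in $N_{a+1}(F)$. Let $z,z'$ be witnesses for $H\ne H'$. Applying Lemma~\ref{identity} to a vector of $H'\setminus H$ gives
\[
1=d(z',P(V))=d(z',P(H))\le d(z,z').
\]
Thus only finitely many hyperplanes have a witness projecting to a given compact subset of $F$.

The flat through $z$ parallel to $H$ consists of witnesses, and projects onto an affine hyperplane of $F$ parallel to $H$. Nonparallel hyperplanes meet, so we may choose $z$ and $z'$ with the same projection. The stabilizer of $F$ moves this projection into a fixed compact set. Hence the angle between $H$ and $H'$ belongs to a fixed finite set of positive numbers. The space of linear hyperplanes is compact, so the lemma follows.
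\end{proof}

\section{Root Complexes}

\subsection{Apartments and Links}

Let $V$ be a Euclidean vector space of dimension $n\ge1$ with unit sphere $S$. Let $\Delta$ be a finite set of unit vectors, called \emph{roots}, which spans $V$ and lies in an open half-space. No reflection symmetry is assumed. We call $\Delta$ \emph{irreducible} if it is not the union of two nonempty orthogonal subsets. Put
\[
S_\alpha=\{v\in S\mid\langle\alpha,v\rangle\ge0\}.
\]
The \emph{walls} $\alpha^\perp$ divide $S$ into convex spherical polytopes. Cells of dimension $n-1$ are \emph{chambers}, and cells of dimension $n-2$ are \emph{panels}. The \emph{base chamber} is $\bigcap_\alpha S_\alpha$.

A \emph{root complex} of type $\Delta$ is a set $Z$ covered by a family of maps $\sigma\colon S\to Z$, called \emph{apartments}, with the following properties.
\begin{enumerate}
\item[(R1)] If $\sigma(v)=\sigma'(v')$, then $v=v'$. The set $Q(\sigma,\sigma')=\{v\mid\sigma(v)=\sigma'(v)\}$ is $S$ or an intersection of hemispheres $S_\alpha$.
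\item[(R2)] For every $\sigma$ and every root $\alpha$ there is a $\sigma'$ with $Q(\sigma,\sigma')=S_\alpha$.
\item[(R3)] Suppose that $Q(\sigma,\sigma')\subset S_\alpha$ contains a panel $c\subset\alpha^\perp$. Then some apartment agrees with $\sigma$ on $S_\alpha$, and with $\sigma'$ on the chamber adjacent to $c$ outside $S_\alpha$.
\item[(R4)] The piecewise spherical complex $Z$, with its length metric, is CAT(1).
\end{enumerate}
The cells in (R4) are the images of the cells of $S$. By (R1), any two of them meet in a common face, if at all.

The map $\sigma(v)\mapsto v$ is $1$-Lipschitz, so apartments are isometrically embedded. They all share the base chamber. Hence $Z$ is connected and has diameter at most $2\pi$ when $n\ge2$. By (R2), every panel of $Z$ lies in at least three chambers.

Let $e=\sigma(c)$ be a cell that is not a chamber. Its link $\Lk(e)$ is the complex of unit normal directions, with its own length metric. It is a root complex in $c^\perp$ of type $\Delta\cap c^\perp$, whose apartments are the normal spheres of the apartments containing $e$. Indeed, (R1)--(R3) are inherited, and (R4) is the link condition \cite[II.5.2]{BH}. We regard $Z$ as the link of the empty cell.

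\begin{lemma}[Splitting Lemma]\label{split}
Suppose that $\Delta$ is the union of nonempty orthogonal subsets $\Delta_1$ and $\Delta_2$. Then $Z=Z_1*Z_2$, where $Z_i$ is a root complex of type $\Delta_i$.
\end{lemma}

\begin{proof}
Let $S_i$ be the unit sphere of the span of $\Delta_i$, and put $Z_i=\bigcup_\sigma\sigma(S_i)$. Each cell of $S$, and each set $Q(\sigma,\sigma')$, is the join of its intersections with $S_1$ and $S_2$. So $Z$ is a subcomplex of $Z_1*Z_2$, and the $Z_i$ inherit (R1)--(R3).

Given $\sigma_1$ and $\sigma_2$, choose $\sigma$ agreeing with $\sigma_2$ on $S_2$ so that $Q=Q(\sigma,\sigma_1)$ has as many chambers as possible. If $S_1\not\subset Q$, then $Q$ has a facet in $\alpha^\perp$ for some $\alpha\in\Delta_1$. Since $S_\alpha$ contains both $Q$ and $S_2$, property (R3) contradicts the choice of $\sigma$. Thus $\sigma$ agrees with $\sigma_i$ on $S_i$ for both $i$, and $Z$ is the whole join. The factors of a CAT(1) join are CAT(1).
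\end{proof}

\subsection{Large Links}

\begin{lemma}[Refocusing Lemma]\label{refocus}
Let $Z$ be a root complex of diameter $\pi$. Let $\gamma$ be a geodesic of length $\pi$ from $a$ to $b$, passing through a vertex $z$ in its interior. Suppose that its two directions at $z$ have distance greater than $\pi$ in $\Lk(z)$, and that $b$ lies in an open chamber. Extend $\gamma$ beyond $b$ by a length $s$, inside this open chamber, to a point $b_s$. Then $d(a,b_s)=\pi-s$.
\end{lemma}

\begin{proof}
A small ball about $z$ is a spherical cone over $\Lk(z)$. Choose points $z^-,z^+$ on $\gamma$ close to $z$, one on each side. The hypothesis on the directions implies that
\begin{equation}\label{through}
\text{every geodesic passing close enough to both $z^-$ and $z^+$ passes through $z$.}
\end{equation}
The same holds in an ultrapower $Z^\omega$, which is again CAT(1). Open chambers of $Z$ remain open in $Z^\omega$, since their points have compact neighborhoods.

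For small $t>0$ we have $d(a,z)+d(z,b_t)=\pi+t$. So a geodesic from $a$ to $b_t$ avoids $z$. As $t\to0$, an ultralimit of such geodesics is a geodesic $\gamma'$ from $a$ to $b$ in $Z^\omega$. By \eqref{through}, $\gamma'\ne\gamma$.

If $\gamma$ and $\gamma'$ met at $b$ at an angle less than $\pi$, they would bound a lune by Lemma~\ref{lune}. Its meridians close to $\gamma$ would violate \eqref{through}. So the angle is $\pi$, and $\gamma'$ passes through $b_s$.
\end{proof}

\begin{lemma}[Walls Are Equators]\label{equator}
Let $Z$ be a root complex of diameter $\pi$ and dimension at least two. Suppose that the link of a vertex $z=\sigma(u)$ has diameter greater than $\pi$. Then every root is orthogonal or parallel to $u$.
\end{lemma}

\begin{proof}
For $v\in S\cap u^\perp$, consider the meridian $m_v(t)=u\cos t+v\sin t$. If a root $\alpha$ is not orthogonal to $u$, then $m_v$ crosses $\alpha^\perp$ transversally at the time $t_\alpha(v)\in(0,\pi)$ given by
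\[
\cot t_\alpha(v)=-\langle\alpha,v\rangle/\langle\alpha,u\rangle .
\]
Distinct roots give distinct linear functions on the right. So for $v$ in an open dense set, the open meridian lies in no wall and crosses the walls one at a time. Call such $v$ generic.

Suppose that a root $\beta$ is neither orthogonal nor parallel to $u$. The sphere $S\cap u^\perp$ has positive dimension, so $t_\beta$ is not constant on any open subset of it. Choose apartments $\sigma,\sigma'$ through $z$ and vectors $v,w$ such that $\sigma m_v$ and $\sigma'm_w$ leave $z$ in directions at distance greater than $\pi$. This condition is open. Perturbing first $w$ and then $v$, we may assume that both are generic and that $\pi-t_\beta(v)$ is none of the numbers $t_\alpha(w)$. Put
\[
x=\sigma m_v(t_\beta(v)),\qquad y=\sigma'm_w(\pi-t_\beta(v)).
\]
Then $x$ lies in an open panel and $y$ in an open chamber. The path from $x$ through $z$ to $y$ is a local geodesic of length $\pi$, hence a geodesic.

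At least three chambers contain $x$. So for small $s>0$ the geodesic extends beyond $x$ by a length $s$ in two different ways, with endpoints $x_1\ne x_2$. Let $y^-$ and $y^+$ be the points at distance $s$ before and beyond $y$. Lemma~\ref{refocus}, applied to the geodesic from $x_i$ through $z$ to $y^-$, gives $d(x_i,y^+)=\pi-2s$.

On the other hand, $d(x,y^+)\ge d(x,y)-s=\pi-s$. So there are two geodesics of length $\pi-s$ from $x$ to $y^+$, one through each $x_i$. This is impossible in a CAT(1) space.
\end{proof}

\begin{Thm}[Rigidity of Root Complexes]\label{rigid}
A root complex of irreducible type and diameter $\pi$ is isometric to a spherical building.
\end{Thm}

\begin{proof}
Call a nonempty cell \emph{large} if its link has positive dimension and diameter greater than $\pi$. Suppose that there is one, and let $\sigma(c)$ be a large cell of least dimension. Let $W\subset V$ be the span of $c$. It is a proper nonzero intersection of walls. We will show that every root lies in $W$ or in $W^\perp$. Since $\Delta$ spans $V$, this contradicts irreducibility.

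Let $f$ be a facet of $c$, with $f$ empty if $c$ is a vertex. The root complex $\Lk(\sigma(f))$ has dimension at least two. It has diameter $\pi$, by the choice of $c$ or by hypothesis. The cell $\sigma(c)$ defines a vertex in it whose link is $\Lk(\sigma(c))$. By Lemma~\ref{equator}, every root orthogonal to $f$ lies in $W^\perp$ or in the line $W\cap f^\perp$.

Lemma~\ref{split} now writes $\Lk(\sigma(f))$ as the join of a discrete set with $\Lk(\sigma(c))$. Let $c'$ be the other top-dimensional cell of $S\cap W$ containing $f$. Then $\sigma(c')$ defines another point of the discrete factor. Its link is therefore isometric to $\Lk(\sigma(c))$, so $\sigma(c')$ is also large.

Repeating this, we reach every top-dimensional cell of $S\cap W$. A root not in $W^\perp$ is orthogonal to a facet of one of these cells, and so lies in $W$. This is the required contradiction.

Hence all links of positive dimension have diameter $\pi$. If $\dim Z\ge2$, then Theorem~\ref{CLthm} applies to $Z$. If $\dim Z=1$, it applies to the suspension of $Z$. In that case $Z$ is the space of directions at a point of a building, and is itself a building.
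\end{proof}

\section{Amenable Groups}

Throughout this section, $X$ is an unbounded proper CAT(0) space and $G<\Isom(X)$ is closed and cocompact. Fix $D$ such that every orbit meets every closed ball of radius $D$.

\subsection{A Regular Fixed Point}

The material of this subsection is essentially due to Caprace and Monod \cite{CM09,CM13,CM15}. We prove it in the form that we need.

\begin{lemma}\label{levi}
Suppose that $G$ fixes $\xi\in\partial X$. Then some line $c$ ends at $\xi$. Let $P=\R\times Y$ be its parallel set, and let $L<G$ be the stabilizer of $c(-\infty)$.
\begin{enumerate}
\item $G$ is transitive on the backward endpoints of lines ending at $\xi$, and $L$ is cocompact on $P$.
\item Some Tits ball $B$ about $\xi$ lies in $\partial P$.
\item There are a $1$-Lipschitz retraction $\Pi\colon X\to P$ and a continuous isometric action $\tau$ of $G$ on $P$ with $\Pi g=\tau(g)\Pi$. It extends the action of $L$, and on $B$ it agrees with the given action of $G$.
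\end{enumerate}
\end{lemma}

\begin{proof}
Recentering a ray to $\xi$ gives $c$. Let $c'$ be any line ending at $\xi$, and choose $g_k\in G$ with $d(g_kc'(-k),c(-k))\le D$. The same bound holds at all later times. So $(g_k)$ subconverges to some $g\in G$ with $d(gc'(t),c(t))\le D$ for all $t$. If $c'$ is parallel to $c$, then $g\in L$. This proves (1). The Trapping Lemma with $R=0$ gives (2).

Let $r_x$ be the ray from $x$ to $\xi$. By the Trapping Lemma, $u(t)=d(r_x(t),P)$ tends to $0$. Choose $y_t\in P$ so that $r_{y_t}(t)$ is the projection of $r_x(t)$ to $P$. Then $d(y_t,y_{t'})\le u(t)+u(t')$. Hence $y_t$ converges to a point $\Pi(x)$, the unique point of $P$ with $d(r_x(t),r_{\Pi(x)}(t))\to0$. It follows that
\[
d(\Pi(x),\Pi(y))=\lim_{t\to\infty}d(r_x(t),r_y(t)).
\]
The right side is $G$-invariant and at most $d(x,y)$. So $\tau(g)=\Pi g|_P$ is a continuous isometric action with $\Pi g=\tau(g)\Pi$.

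Finally, let $r\subset P$ be a ray to a point of $B$. As $gB=B$, the ray $gr$ has bounded distance from $P$, and hence from $\Pi gr=\tau(g)r$.
\end{proof}

\begin{prop}[Regular Fixed Point]\label{regular}
Suppose that $G$ is amenable and fixes a point at infinity. Then the fixed point $\xi=p$ in Lemma~\ref{levi} can be chosen so that $\tau(G)$ preserves a flat $F\subset P$ with $P\subset N_a(F)$ for some $a$.
\end{prop}

\begin{proof}
Let $k\ge0$ be the largest integer such that $\bT X$ contains an isometric copy of a ball in the unit $k$-sphere consisting of fixed points. It exists by Theorem~\ref{tools}(2). Let $p$ be the center of such a ball, and apply Lemma~\ref{levi}. The group $\tau(G)$ fixes $p$, so it acts on $Y$, and it does so cocompactly. The directions of the ball at $p$ form a round $(k-1)$-sphere $\Sigma\subset\partial Y$, fixed pointwise.

If $k\ge1$, take antipodes $\eta,\eta'\in\Sigma$. Along a ray to $\eta'$, the slope of $b_\eta$ tends to $1$. Recentering therefore gives a line from $\eta$ to $\eta'$. Its parallel set is invariant, so it has the same boundary as $Y$. Repeating this in the cross section, we obtain an invariant closed convex subset $\R^k\times Y'\subset Y$ with $\partial\R^k=\Sigma$.

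Suppose that $G$ fixes a point $\eta\in\partial Y'$. Then $\tau(G)$ fixes the suspension of $\Sigma*\{\eta\}$ pointwise. Its intersection with $B$ contains a round $(k+1)$-ball, contradicting the choice of $k$. By Theorem~\ref{tools}(1), there is thus an invariant flat $E\subset Y'$. Put $F=\R\times\R^k\times E$. Cocompactness gives $a$.
\end{proof}

\subsection{Roots}

We keep the setting of Proposition~\ref{regular}. Identify $F$ with a vector space $V$ of dimension $n$, and $\partial F$ with its unit sphere $S$. Then $B\subset S$ and $P(V)\subset P(p)\subset N_a(F)$. The group $L$ preserves $F$ and is cocompact on it. We apply the Trapping Lemma to $C=P(V)$ and $\xi=p$ with $R=a+D$, and fix the constants $\epsilon$ and $\kappa$.

Let $\rho\colon X\to V$ be $\Pi$ followed by the projection to $F$. It is a $1$-Lipschitz retraction with $\rho g=\tau(g)\rho$. For $g\in G$, put
\[
\sigma_g=g\circ\tau(g)^{-1}\colon V\to X .
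\]
This is an isometry onto $gF$ with $\rho\sigma_g=\mathrm{id}$. For $l\in L$ we have $\sigma_{gl}=\sigma_g$ and $\sigma_{lg}=l\sigma_gl^{-1}$. If the flats $g_kF$ meet a fixed compact set, we can make $(g_k)$ bounded by multiplying on the right by elements of $L$. So $(\sigma_{g_k})$ then subconverges to some $\sigma_g$.

We also write $\sigma_g$ for the boundary map $S\to\partial X$. Put $Q_g=S\cap gS$, and let $\widehat Q_g\subset V$ be the cone over it. Since $\rho\sigma_g=\mathrm{id}$, we have $Q_g=\{v\mid\sigma_g(v)=v\}$. Thus $\widehat Q_g$ is the recession cone of the convex function
\[
\varphi_g(x)=d(\sigma_g(x),P(V)).
\]
Since $B=gB\subset gS$, the point $p$ is interior to $Q_g$.

Call a unit vector $\alpha$ a \emph{root} if $S_\alpha=Q_g$ for some $g$. In that case $\langle\alpha,p\rangle>0$. Moreover, $gF$ lies in $P(\alpha^\perp)$ and leaves every bounded neighborhood of $F$. By Lemma~\ref{finite}, the set $\Delta$ of roots is finite. It is invariant under the linear parts of the elements of $L$.

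\begin{lemma}[Intersections of Apartments]\label{roots}
Let $g\in G$.
\begin{enumerate}
\item For every $v\in S$, the distance from $v$ to $\widehat Q_g$ is at most $\kappa\angle(v,\sigma_g(v))$.
\item The set $Q_g$ is $S$ or an intersection of hemispheres $S_\alpha$ with $\alpha\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=\{\varphi_g\le R+2\}$. By part (3) of the Trapping Lemma,
\begin{equation}\label{push}
x+tp\in K\quad\text{whenever }t\ge\kappa\varphi_g(x).
\end{equation}
If $\theta=\angle(v,\sigma_g(v))$, then $\varphi_g(tv)\le\theta t+O(1)$. By \eqref{push}, the vector $v+\kappa\theta p$ lies in the recession cone $\widehat Q_g$ of $K$. This proves (1).

For (2), assume that $Q_g\ne S$. Then $-p\notin Q_g$, because $p$ is an interior point. Write $V=p^\perp\times\R p$. By \eqref{push}, $K$ is the epigraph of a convex function $\psi\colon p^\perp\to\R$. The cone $\widehat Q_g$ is the epigraph of the finite convex function $\psi_\infty(y)=\lim_k\psi(ky)/k$. It is the intersection of its tangent half-spaces over the points where $\psi_\infty$ is differentiable. Let $E$ be the tangent half-space over such a point $y$. We must show that the inner normal of $E$ is a root.

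Put $x_k=ky+\psi(ky)p\in\partial K$. The subgradients of $\psi$ at points within a fixed distance of $ky$ converge to $\nabla\psi_\infty(y)$. Hence $K-x_k$ converges to $E$.

Choose $l_k\in L$ so that, along a subsequence, $l_kx_k$ converges to a point $x$ and the linear parts of the $l_k$ converge to some $\lambda$. We may also assume that $\sigma_{l_kg}$ converges to some $\sigma_h$. Then $\varphi_h\le R+2$ on $x+\lambda E$, and $\varphi_h(x)=R+2$.

The first property gives $\widehat Q_h\supset\lambda E$. The second shows that $hF$ is not parallel to $F$, so $\widehat Q_h\ne V$. Therefore $\widehat Q_h=\lambda E$. The finite set $\Delta$ is invariant under $\lambda$, and the claim follows.
\end{proof}

\begin{lemma}[Reduction to Translations]\label{reduce}
If $\Delta$ does not span $V$, then $G$ preserves the parallel set $P(\Delta^\perp)$ and its splitting. If $\Delta$ spans $V$, then a closed subgroup $G_0$ of finite index acts on $V$ by translations, and $G=G_0L$.
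\end{lemma}

\begin{proof}
The set $A=\bigcap_ggS$ is $G$-invariant, and it equals $\bigcap_{\alpha\in\Delta}S_\alpha$ by Lemma~\ref{roots}. The points of $A$ with an antipode in $A$ form the sphere $S\cap\Delta^\perp$. This sphere is therefore invariant, which gives the first claim.

If $\Delta$ spans $V$, then $A$ is a spherical polytope whose vertices span $V$. The subgroup $G_0$ fixing all vertices is closed and has finite index. On $S$ we have $g=\sigma_g\tau(g)$, and $\sigma_g$ is the identity on $A$. So $\tau(g)$ has trivial linear part for $g\in G_0$. Lemma~\ref{levi}(1), applied to $G_0$, gives $G=G_0L$.
\end{proof}

\subsection{Covering the Boundary}

In this subsection we assume that $\Delta$ spans $V$, and we replace $G$ by $G_0$. This does not change the family of maps $\sigma_g$. Now $\sigma_g=g$ on $S$, the group $G$ fixes $B$ pointwise, and $L$ fixes $S$ pointwise. We call the maps $g|_S$ apartments, and put $Z=\bigcup_ggS$. Our goal is the following.

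\begin{Thm}\label{isroot}
We have $Z=\partial X$. With these apartments, $\bT X$ is a root complex of type $\Delta$.
\end{Thm}

The proof needs four lemmas.

\begin{lemma}\label{star}
For each $v\in S$ there is a $\delta>0$ such that $d_T(gv,hw)<\delta$ implies $gv=hv$, for all $g,h\in G$ and $w\in S$. The set $Z$ is closed in $\bT X$.
\end{lemma}

\begin{proof}
Since $\rho$ is $1$-Lipschitz, the hypothesis gives $\angle(v,w)<\delta$. Hence $\angle(v,g^{-1}hv)<2\delta$. By Lemma~\ref{roots}, the vector $v$ is within $2\kappa\delta$ of $\widehat Q_{g^{-1}h}$, which is one of finitely many closed cones. For small $\delta$ it therefore lies in this cone.

If $g_kv_k\to\zeta$ in $\bT X$, we may assume that $v_k\to v$. Then $g_kv\to\zeta$, and this sequence is eventually constant by the first statement.
\end{proof}

\begin{lemma}\label{antipodes}
If $\angle(p,\zeta)=\pi$, then $\zeta=g(-p)$ for some $g\in G$.
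\end{lemma}

\begin{proof}
By \eqref{slope} there is a ray $r$ to $\zeta$ along which $b_p$ increases at rate at least $\cos\epsilon$. Choose $g_k$ with $d(r(k),g_kF)\le D$. Apply the Trapping Lemma, translated by $g_k$, to the segment from $r(k)$ back to $r(0)$. It shows that $r([0,k])\subset N_{R+2+a}(g_kF)$. The flats $g_kF$ subconverge to a flat $gF$ at bounded distance from $r$. So $\zeta$ is the antipode of $p$ in $gS$.
\end{proof}

\begin{lemma}[Parallel Sets of Hyperplanes]\label{hyperplane}
Let $n\ge2$, let $H\subset V$ be a linear hyperplane, and let $S^+$ be a closed hemisphere bounded by $H$ and containing $p$. Let $G_H$ be the subgroup fixing $S^+$ pointwise. Then $\partial P(H)=G_HS$, and $G_H$ is cocompact on $P(H)$.
\end{lemma}

\begin{proof}
The group $G_H$ contains $L$ and preserves $P(H)$. If $p\in H$, then $P(H)\subset P(p)\subset N_a(F)$ and there is nothing more to prove. Assume that $p\notin H$.

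Write $P(H)=H\times Y$, so that $\partial P(H)=(S\cap H)*\partial Y$. Let $\omega\in\partial Y$ be the center of $S^+$. It is isolated in $\bT Y$, since otherwise $p$ would be a Tits limit of points outside $S$. So every other point $\eta\in\partial Y$ is an antipode of $\omega$. Hence there is an isometry
\[
j\colon S\to(S\cap H)*\{\omega,\eta\}
\]
which is the identity on $S^+$.

By Lemma~\ref{antipodes}, $j(-p)=g(-p)$ for some $g$. The maps $j$ and $g$ send a meridian from $p$ to $-p$ to two geodesics of length $\pi$ with the same endpoints and a common initial segment. These geodesics coincide. So $j=g|_S$ and $g\in G_H$, which proves the first claim.

Suppose that $G_H$ is not cocompact on $P(H)$, and fix $x\in F$. There are points of $P(H)$ arbitrarily far from $G_Hx$ for which $x$ is a nearest orbit point. In the limit we get a ray $r\subset P(H)$ with $d(r(t),G_Hx)=t$. By the first claim, $r$ has bounded distance from $gF$ for some $g\in G_H$. But $gF$ lies in a bounded neighborhood of $gLx\subset G_Hx$. This is a contradiction.
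\end{proof}

\begin{lemma}[Covering Lemma]\label{cover}
Every point of $\partial X$ lies in an apartment.
\end{lemma}

\begin{proof}
By Lemma~\ref{antipodes}, we need only treat points $\zeta$ with $0<d_T(p,\zeta)<\pi$. In particular $n\ge2$.

Apply Lemma~\ref{generic} with $U=V$, and cover the exceptional subspaces by finitely many hyperplanes. By Lemma~\ref{hyperplane}, we can apply Lemma~\ref{generic} again to each of these hyperplanes. We obtain subspaces $W_1,\dots,W_m$ of codimension at least two in $V$ such that
\begin{equation}\label{open}
\text{if $w\in S\setminus\textstyle\bigcup W_i$ and $g\in G$, then $Z$ is a Tits neighborhood of $gw$.}
\end{equation}

Next we extend $\rho$ to the boundary. Take $B$ open, let $q\in B$, and put $f=b_q+\langle q,\rho(\cdot)\rangle$. This function is $2$-Lipschitz and constant on $F$. For $g\in G$ the difference $f\circ g-f$ is a constant $\chi(g)$, and $\chi$ is a homomorphism. By \eqref{push}, every flat $gF$ meets $N_{R+2+a}(F)$, so $\chi$ is bounded and hence zero. Thus $f$ is invariant and bounded.

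Let $r$ be a ray to a point $\eta$. Since $B$ spans $V$, \eqref{slope} now shows that $\rho(r(t))/t$ converges to a vector $\rho(\eta)$. It has norm at most $1$ and satisfies
\[
\langle q,\rho(\eta)\rangle=\cos\angle(q,\eta)\qquad\text{for all }q\in B.
\]
Clearly $\rho(gw)=w$ for $w\in S$.

Let $\gamma$ be a Tits geodesic of length less than $\pi$ starting at $q\in B$. For small $s$ it has the form $\gamma(s)=q\cos s+u\sin s$, and $\langle\gamma(s),\rho(\gamma(t))\rangle=\cos(t-s)$. So the projection of $\rho(\gamma(t))$ to the plane of $q$ and $u$ is already a unit vector, and
\[
\rho(\gamma(t))=q\cos t+u\sin t\qquad\text{for all }t.
\]

Now choose $q\in B$ with $d_T(q,\zeta)<\pi$, outside the proper subspaces $W_i+\R\rho(\zeta)$. Let $\gamma\colon[0,\ell]\to\bT X$ be the geodesic from $q$ to $\zeta$. Then $\rho(\gamma(t))\notin\bigcup W_i$ for $t<\ell$. The set $\gamma^{-1}(Z)$ contains $0$ and is closed by Lemma~\ref{star}. By \eqref{open}, it contains a neighborhood of each of its points $t<\ell$. Hence it contains $\ell$.
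\end{proof}

\begin{proof}[Proof of Theorem~\ref{isroot}]
By Lemma~\ref{cover}, $Z=\partial X$. Property (R1) follows from Lemma~\ref{roots}, and (R2) from the definition of a root.

Property (R3) is trivial when $n=1$, so let $n\ge2$. After a translation, we may take $\sigma$ to be the inclusion of $S$ and $\sigma'=g|_S$. Put $H=\alpha^\perp$. By Lemmas~\ref{hyperplane} and~\ref{generic}, some interior point $v$ of the panel $c$ has a Tits neighborhood in $\partial P(H)$. Take $w$ close to $v$ in the adjacent open chamber outside $S_\alpha$. Since $gv=v$, we have $gw\in\partial P(H)$. Lemma~\ref{hyperplane} gives $h\in G$, fixing $S_\alpha$ pointwise, with $hw=gw$. By (R1), $h$ and $g$ agree on the whole chamber.

For (R4), it is enough to show that the length metric $d'$ of the complex equals $d_T$. Paths in apartments have the same length in both metrics, so $d_T\le d'$. By Lemma~\ref{star}, every point has a Tits neighborhood, each point of which shares an apartment with it. By compactness, a Tits geodesic can therefore be subdivided so that consecutive points share an apartment. The two metrics agree on such pairs, so $d'\le d_T$.
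\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We first prove the statement about the boundary.

\begin{proof}[Proof of Theorem~\ref{boundary}]
Let $G$ be closed, cocompact and amenable. We show by induction on the dimension that $\bT X$ is the join of a round sphere and a root complex, either of which may be absent.

If $G$ fixes no point at infinity, it preserves a flat by Theorem~\ref{tools}(1). By cocompactness, $\bT X$ is the boundary of this flat. Otherwise Proposition~\ref{regular} applies. If the roots span $V$, the claim is Theorem~\ref{isroot}.

If they do not, Lemma~\ref{reduce} gives an invariant closed convex set $\R^k\times Y$ with $k\ge1$. Then $\bT X=S^{k-1}*\bT Y$. The closure of the image of $G$ in $\Isom(Y)$ is amenable and cocompact. Either $Y$ is bounded, or the inductive hypothesis applies to it. This proves the claim.

By Lemma~\ref{split}, the root complex is a join of root complexes $Z_i$ of irreducible type. Each has diameter at least $\pi$. By Theorem~\ref{rigid}, those of diameter $\pi$ are buildings.
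\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $X$ has no rank one geodesic, $\bT X$ has diameter at most $\pi$. If it is a nontrivial join, then $X$ is a product by Theorem~\ref{tools}(3). Otherwise, by Theorem~\ref{boundary}, it is a connected spherical building that is not a join. It then has a thick irreducible structure, and Theorem~\ref{tools}(4) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tri}]
The three cases have different Tits diameters, so they exclude one another. If $\bT X$ is discrete, then $X$ contains no flat plane and is hyperbolic \cite[III.H.1.5]{BH}.

Otherwise $\bT X$ is a root complex of positive dimension, since it is not a join. So it has no isolated points, and its diameter is at most $2\pi$. If the diameter is $\pi$, Theorem~\ref{main} gives case (2). If it is larger, there is a rank one geodesic.

Suppose that a rank one geodesic is an axis of an isometry. Its parallel set has compact cross section, so the isometry generates a group acting cocompactly on that set. By the Trapping Lemma, the endpoints of the axis are isolated in $\bT X$. This is impossible, and we are in case (3).
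\end{proof}

\end{document}
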